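\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\hh}{{\mathfrak h}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
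\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Asymptotics at collisions under rough critical perturbations]
{Asymptotics at collisions for Schr\"odinger equations with many-particle
potentials and rough critical perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We classify the behavior at a collision of solutions to semilinear
Schr\"odinger equations with cylindrical and many-particle inverse-square
potentials, assuming no regularity of the perturbing terms. The linear
perturbation may be the sum of an $L^{N/2}$ function and of a function which
is $o(d^{-2})$ at the collision point, $d$ being the distance from the
singular set. The Almgren frequency then converges to a characteristic
exponent, and exact asymptotics hold under a Dini condition which cannot be
weakened. The proof rests on the fact that the characteristic exponents,
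taken modulo one, have countable closure. The resulting spectral gaps give a
scale invariant Carleman estimate and strong unique continuation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper deals with the local behavior of solutions to Schr\"odinger
equations with cylindrical and many-particle inverse-square potentials, when
the equation is perturbed by terms which are only measurable and may be as
singular along the collision set as the potential itself.

The model potentials are the interaction
$\sum_{j<m}\lambda_{jm}|y^j-y^m|^{-2}$ of particles $y^1,\dots,y^M\in\R^k$
and the cylindrical potential $\alpha(x_1^2+\dots+x_k^2)^{-1}$, with
$k\geq3$. Each term is a multiple of the inverse square of the distance from
a subspace of codimension $k$, so that both models, and their sums, belong to
the following class. For a linear subspace $Y\subseteq\R^N$, let $x_Y$ be the
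orthogonal projection of $x$ onto $Y$ and $\Sp_Y$ the unit sphere of $Y$. We
fix a finite nonempty family $\cF$ of subspaces of dimension at least $3$ and
put
\begin{equation}\label{eq:V}
V=\sum_{Y\in\cF}V_Y,\qquad V_Y(x)=\frac{a_Y(x_Y/|x_Y|)}{|x_Y|^2},\qquad
a_Y\in L^\infty(\Sp_Y,\R).
\end{equation}
The collision set and the distance from it are
\[
\widetilde\Sigma=\bigcup_{Y\in\cF}Y^\perp,\qquad d(x)=\min_{Y\in\cF}|x_Y|.
\]
We call $a$ the restriction of $V$ to $\SN$ and write
$\mathcal L_a=-\Delta-V$. By the cylindrical Hardy inequality \cite{Mazja},
$\int d^{-2}|u|^2\leq C\int|\nabla u|^2$ for $u\in C_c^\infty(\R^N)$. We
assume throughout that $\mathcal L_a$ is positive definite, that is
\begin{equation}\label{eq:Lambda}
\Lambda(a):=\sup_{u\in C^\infty_c(\R^N)\setminus\{0\}}
\frac{\int_{\R^N}V|u|^2\,dx}{\int_{\R^N}|\nabla u|^2\,dx}<1 .
\end{equation}
Then $-\Delta_{\SN}-a$ has eigenvalues
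$-\big(\frac{N-2}2\big)^2<\mu_1(a)\leq\mu_2(a)\leq\cdots$ tending to
$+\infty$, and an $L^2(\SN)$-orthonormal basis of corresponding real
eigenfunctions $\psi_j$. We set
\[
\nu_j=\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_j(a)}.
\]

In a bounded connected open set $\Omega\subset\R^N$ containing $0$ we consider
\begin{equation}\label{eq:u}
\mathcal L_a u=h(x)\,u+f(x,u).
\end{equation}
The functions $u,h,f$ may be real or complex valued. A weak solution is a
function $u\in H^1(\Omega)$ satisfying \eqref{eq:u} in the sense of
distributions. Our assumptions concern only the size of $h$ and $f$:
\begin{gather}
h=h_1+h_2,\qquad d^2h_1\in L^\infty(\Omega),\qquad h_2\in L^{N/2}(\Omega),
\label{H}\tag{\bf H}\\
f\text{ is a Carath\'eodory function and }
|f(x,s)|\leq C_f\big(|s|+|s|^{2^*-1}\big),\label{F}\tag{\bf F}
\end{gather}
where $2^*=\frac{2N}{N-2}$. The size of $h$ at scale $e^{-m}$, $m\in\N$, is
measured by
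\[
\eta_m=\|d^2h_1\|_{L^\infty(A_m)}+\|h_2\|_{L^{N/2}(A_m)},\qquad
A_m=\{x\in\Omega:e^{-m-1}<|x|<e^{-m}\}.
\]
For a solution $u$ we define $H(r)=\int_{\SN}|u(r\theta)|^2\,dS$ and the
Almgren frequency
\[
\mathcal N(r)=\frac{r\int_{B_r}\big(|\nabla u|^2-V|u|^2-h|u|^2
-f(x,u)\bar u\big)\,dx}{\int_{\partial B_r}|u|^2\,dS}.
\]

The behavior at $0$ of solutions to \eqref{eq:u} was determined by Felli,
Ferrero and Terracini \cite[Theorem 1.1]{FFT}, for sums of cylindrical and
two-body terms, under the assumption
\begin{equation}\label{eq:old}
h\in W^{1,\infty}_{\rm loc}(\Omega\setminus\widetilde\Sigma),\qquad
|h|+|x\cdot\nabla h|\leq C\,d^{-2+\e}\quad\text{for some }\e>0,
\end{equation}
together with differentiability conditions on $f$ and on its primitive. They
use a monotonicity formula for $\mathcal N$ in the spirit of \cite{GL}, and
the derivatives of $h$ enter through a Pohozaev identity. When the
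singularity is isolated, a bound $|h|\leq C|x|^{-2+\e}$ suffices
\cite{FFTjems}. Still for isolated singularities, iterated Dini conditions on
form bounds of both $h$ and $x\cdot\nabla h$ are considered in
\cite{FFTnote}, and the borderline Hardy constant in \cite{FF}.

Any statement of this kind contains a strong unique continuation theorem, and
this is the main obstacle when $h$ is rough. For $V=0$ and $h\in L^{N/2}$,
strong unique continuation is due to Jerison and Kenig \cite{JK}. For
many-body operators it was proved by Garrigue \cite{Garrigue} under a
condition which admits singularities $d^{-s}$ with $s<\frac32$. Neither
result applies to $V$, or to perturbations of order $d^{-2}$. In the absence
of a monotonicity formula one can often still prove that the order of
vanishing is either a characteristic exponent or $+\infty$ (see \cite{Li} and
the references therein), but the second alternative has to be excluded by
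other means.

Our main result is the following.

\begin{Theorem}\label{t:main}
Let \eqref{eq:V}, \eqref{eq:Lambda}, \eqref{H}, \eqref{F} hold, and let
$u\not\equiv0$ be a weak solution to \eqref{eq:u}.
\begin{itemize}
\item[(i)] If $\eta_m\to0$, that is if $d^2(x)h_1(x)\to0$ essentially as
$x\to0$, then $H(r)>0$ for small $r$ and there is $k_0\geq1$ such that
\[
\lim_{r\to0^+}\mathcal N(r)=\gamma:=-\frac{N-2}2+
\sqrt{\Big(\frac{N-2}2\Big)^2+\mu_{k_0}(a)}.
\]
Every sequence $\lambda_n\to0^+$ has a subsequence along which
$u(\lambda_nx)/\sqrt{H(\lambda_n)}$ converges in $H^1(B_1)$ to
$|x|^\gamma\psi(x/|x|)$, for some normalized eigenfunction $\psi$ associated
to $\mu_{k_0}(a)$.
\item[(ii)] If $\sum_m\eta_m<\infty$ then, with
$I=\{i:\mu_i(a)=\mu_{k_0}(a)\}$,
\begin{equation}\label{eq:conv}
\lambda^{-\gamma}u(\lambda x)\to|x|^\gamma\sum_{i\in I}\beta_i
\psi_i\Big(\frac x{|x|}\Big)\quad\text{in }H^1(B_1)\quad\text{as }\lambda\to0^+.
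\end{equation}
The coefficients $\beta_i$ are not all zero and, whenever
$\overline{B_R}\subset\Omega$,
\begin{equation}\label{eq:beta}
\beta_i=\int_{\SN}\!\bigg[\frac{u(R\theta)}{R^\gamma}+
\int_0^R\frac{\big(hu+f(\cdot,u)\big)(s\theta)}{2\gamma+N-2}
\bigg(s^{1-\gamma}-\frac{s^{\gamma+N-1}}{R^{2\gamma+N-2}}\bigg)ds\bigg]
\psi_i(\theta)\,dS.
\end{equation}
\end{itemize}
\end{Theorem}

The bound on $|h|$ in \eqref{eq:old} alone gives $\eta_m=O(e^{-\e m})$. Thus
part (ii) contains \cite[Theorem 1.1]{FFT} and removes all of its
differentiability assumptions. It also covers every $h\in L^s(\Omega)$ with
$s>N/2$, and every measurable $h$ such that
\[
|h(x)|\leq\frac{\omega(|x|)}{d(x)^2},\qquad \omega\text{ nondecreasing},\quad
\int_0^1\frac{\omega(r)}r\,dr<\infty .
\]
Such an $h$ need not be negligible with respect to $V$ at any point of
$\widetilde\Sigma$ other than the origin. The assumption $\eta_m\to0$ in part
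(i) cannot be replaced by smallness, since $h=c|x|^{-2}$ moves the exponents.
Smallness is however enough for unique continuation.

\begin{Theorem}\label{t:sucp}
Let \eqref{eq:V} and \eqref{eq:Lambda} hold. There is $\e_0>0$, depending
only on $N$, $\cF$ and $V$, with the following property. If \eqref{H} and
\eqref{F} hold, $\limsup_m\eta_m<\e_0$, and $u$ is a weak solution to
\eqref{eq:u} with $\int_{B_r}|u|^2\,dx=O(r^l)$ as $r\to0^+$ for every
$l\in\N$, then $u\equiv0$.
\end{Theorem}

The Dini condition in Theorem \ref{t:main} cannot be weakened, and the
smallness condition in Theorem \ref{t:sucp} cannot be dropped.

\begin{Proposition}\label{p:sharp}
Let \eqref{eq:V} and \eqref{eq:Lambda} hold, $\Omega=B_1$ and $f=0$.
\begin{itemize}
\item[(i)] Let $\omega_m\geq0$, $\omega_m\to0$ and $\sum_m\omega_m=\infty$.
There are a real radial $h\in C^\infty(B_1\setminus\{0\})$, with
$|x|^2(|h|+|x\cdot\nabla h|)\leq\omega_m$ in $A_m$, and a weak solution
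$u\not\equiv0$ such that $\lambda^{-\gamma}u(\lambda\,\cdot)$ has a nonzero
limit in $H^1(B_1)$ for no $\gamma\in\R$.
\item[(ii)] If $\widetilde\Sigma\neq\{0\}$, there are a complex valued $h$
with $d^2h\in L^\infty(B_1)$ and a weak solution $u\not\equiv0$ vanishing to
infinite order at $0$.
\end{itemize}
\end{Proposition}

Part (ii) is in contrast with the case of an isolated singularity, where
strong unique continuation holds for $|\Delta u|\leq C|x|^{-2}|u|$ whatever
the constant \cite{Pan}.

Scale invariant Carleman estimates for the Laplacian depend on the gaps
between the degrees of spherical harmonics. For a many-particle potential the
numbers $\nu_j$ are not explicit, and about $\tau^{N-1}$ of them lie below
$\tau$. The central point of the paper is that uniform gaps nevertheless
persist in the whole range \eqref{eq:Lambda}.

\begin{Theorem}\label{t:gap}
Under \eqref{eq:V} and \eqref{eq:Lambda}, the closure in $\R$ of
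$\{2\nu_j:j\geq1\}+\Z$ is countable. In particular there are $\tau_0\in\R$
and $\delta>0$ such that
\begin{equation}\label{eq:gap}
\dist\big(\tau,\{\nu_j:j\geq1\}\cup\tfrac12\Z\big)\geq\delta
\quad\text{for all }\tau\in\tau_0+\Z .
\end{equation}
\end{Theorem}

The proof shows that, modulo integers, the numbers $2\nu_j$ can accumulate
only at values produced by proper subsystems. This resembles the
Hunziker--van Winter--Zhislin description of the essential spectrum, see
\cite{HS}. As a tool we use weighted resolvent bounds which are uniform in
the energy. Bounds of this type go back to \cite{KY} for the Laplacian, to
\cite{BPST,BM} for one-body critical potentials, and to \cite{IO} for weakly
coupled many-body systems. The gain of half an angular derivative is familiar
from \cite{Hoshiro,Sugimoto}. We give a complete proof of the version we
need.

The paper is arranged as follows. Section \ref{sec:hardy} contains Hardy type
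inequalities and the functional setting, and Section \ref{sec:res} the
resolvent bounds. Theorem \ref{t:gap} is proved in Section \ref{sec:gap}. In
Section \ref{sec:carl} we derive a Carleman estimate and Theorem
\ref{t:sucp}. Theorem \ref{t:main} follows in Section \ref{sec:blow} by a
blow-up argument, and Proposition \ref{p:sharp} is proved in Section
\ref{sec:sharp}. An elementary one-dimensional estimate is left to the
appendix.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $B_r=\{x:|x|<r\}$, and $\|\cdot\|$ is the $L^2$ norm on the space
under consideration.
\item[-] $X^*$ is the antidual of a Hilbert space $X$, the pairing extending
the scalar product of $L^2$. We put $\|F\|_{X^*}=+\infty$ if $F\notin X^*$.
Tensor products carry the Hilbert norm.
\item[-] Differential operators are defined by their forms, and equations are
meant in the weak sense. The spectrum of an operator $A$ is $\sigma(A)$.
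\item[-] $C$ and $c$ are positive constants which may depend on the dimension
and on the potential, but never on the parameters $\kappa$, $\tau$, $j$, $m$.
\end{itemize}

\section{Hardy type inequalities and functional setting}\label{sec:hardy}

Since we shall argue by induction on the dimension, we work in a Euclidean
space $E$ of any dimension $n\geq1$. A triple $(E,\cF,V)$ is called
\emph{admissible} if $\cF$ is a finite, possibly empty, family of subspaces
of $E$ of dimension at least $3$, $V$ has the form \eqref{eq:V}, and for some
$\Lambda\in[0,1)$
\begin{equation}\label{eq:adm}
\int_EV|U|^2\,dx\leq\Lambda\int_E|\nabla U|^2\,dx\quad\text{for all }
U\in C_c^\infty(E).
\end{equation}
Some of the $V_Y$ may vanish, so that $\cF$ can be enlarged at will. For a
subspace $Z\subseteq E$ we put $\cF^Z=\{Y\in\cF:Y\subseteq Z\}$ and
$V^Z=\sum_{Y\in\cF^Z}V_Y$. The function $V^Z$ depends only on $x_Z$.

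\begin{Lemma}\label{l:sub}
If $(E,\cF,V)$ is admissible and $\{0\}\neq Z\subsetneq E$, then
$(Z,\cF^Z,V^Z)$, $(E,\cF^Z,V^Z)$ and $(E,\cF,V^Z+V^{Z^\perp})$ are admissible.
\end{Lemma}

\begin{pf}
If $Y\not\subseteq Z$, then $Y^\perp\cap Z^\perp$ is a proper subspace of
$Z^\perp$. Hence there is $p\in Z^\perp$ with $p_Y\neq0$ for all
$Y\in\cF\setminus\cF^Z$. Applying \eqref{eq:adm} to $U(\cdot-sp)$ and letting
$s\to\infty$, we obtain \eqref{eq:adm} for $V^Z$ on $E$. Testing with
$U(x_Z)\chi(x_{Z^\perp}/s)$ and letting $s\to\infty$, we obtain it on $Z$.
The last assertion follows by adding the inequalities for $Z$ and $Z^\perp$.
\end{pf}

Let $(E,\cF,V)$ be admissible. If $n\geq3$, we put $a=V|_{\Sp_E}$ and
\[
L=-\Delta_{\Sp_E}-a+\Big(\frac{n-2}2\Big)^2 .
\]
Let $\cC=\R\times\Sp_E$ and $\cC_T=(T,\infty)\times\Sp_E$. The Emden--Fowler
transformation $U\mapsto g$, given by
\begin{equation}\label{eq:EF}
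U(r\theta)=r^{-\frac{n-2}2}g(t,\theta),\qquad r=e^{-t},
\end{equation}
is an isomorphism of $H^1(B_{e^{-T}})$ onto $H^1(\cC_T)$. It satisfies
$(-\Delta-V)U=r^{-\frac{n+2}2}(-\partial_t^2+L)g$ and
\begin{equation}\label{eq:energy}
\int_{B_{e^{-T}}}\big(|\nabla U|^2-V|U|^2\big)dx+\frac{n-2}2\|g(T)\|^2
=\int_T^\infty\big(\|\partial_tg\|^2+\langle Lg,g\rangle\big)dt .
\end{equation}
Taking $g=\chi(t/s)u(\theta)$ in \eqref{eq:adm} and letting $s\to\infty$ we
find
\[
\langle Lu,u\rangle\geq(1-\Lambda)\Big(\|\nabla u\|^2+
\Big(\frac{n-2}2\Big)^2\|u\|^2\Big).
\]
Together with Hardy's inequality, this shows that $\|L^{1/2}u\|$ is equivalent
to $\|u\|_{H^1}$. By interpolation and duality, $\|L^{\pm1/4}u\|$ is
equivalent to $\|u\|_{H^{\pm1/2}}$. As in the introduction, $\nu_j^2$ and
$\psi_j$ denote the eigenvalues and eigenfunctions of $L$, with $\nu_j>0$.

For every $n\geq1$ we also consider the oscillator
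\[
\cH=-\Delta-V+|x|^2,\quad\text{with form domain }
\cQ=\{U\in H^1(E):|x|U\in L^2(E)\}.
\]
If $V=0$, as is necessarily the case for $n\leq2$, then
$\sigma(\cH)\subset\Z$. For $n\geq3$ and $\nu>0$ let
$\varrho_\nu(r)=(2/\Gamma(\nu))^{1/2}r^{\nu-\frac{n-2}2}e^{-r^2/2}$. In
$L^2(r^{n-1}dr)$ we have
\begin{equation}\label{eq:rho}
\|r^{-1}\varrho_\nu\|^2=1,\qquad\|\varrho_\nu\|^2=\nu,\qquad
\|r^{-2}\varrho_\nu\|^2=\frac1{\nu-1}\quad(\text{if }\nu>1).
\end{equation}
For $u\in H^1(\Sp_E)$ the function $\varrho_\nu(r)u(\theta)$ belongs to $\cQ$ and
\begin{equation}\label{eq:lift}
(\cH-2\nu-2)(\varrho_\nu u)=r^{-2}\varrho_\nu\,(L-\nu^2)u .
\end{equation}
The products of $\varrho_{\nu_j}\psi_j$ with the Laguerre polynomials of
parameter $\nu_j$ in the variable $r^2$ form a complete system of
eigenfunctions of $\cH$, so that
\begin{equation}\label{eq:specH}
\sigma(\cH)=\{2\nu_j+2+4l:\ j\geq1,\ l=0,1,\dots\}.
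\end{equation}

Let $Y\subseteq E$ have dimension at least $3$. Both $E$ and $\Sp_E$ are
unions of the orbits $\{r\omega+x':\omega\in\Sp_Y\}$, $r=|x_Y|$,
$x'=x_{Y^\perp}$, of the rotation group $SO(Y)$. Letting $\Delta_{\Sp_Y}$ act
in the variable $\omega$, we define on $L^2(E)$ and on $L^2(\Sp_E)$ the
self-adjoint operator
\[
D_Y=|x_Y|^{-1}(1-\Delta_{\Sp_Y})^{1/4}.
\]
Its two factors commute, and $D_Y(\varrho\,u)=|x|^{-1}\varrho\,D_Yu$ if
$\varrho=\varrho(|x|)$ and $u=u(x/|x|)$. On the sphere,
$\|D_Eu\|=\|u\|_{H^{1/2}}$.

\begin{Lemma}\label{l:D}
On $E$ and on $\Sp_E$ we have
$\||x_Y|^{-1}u\|\leq\|D_Yu\|\leq C\|u\|_{H^1}$. If $\chi\in C^\infty(\Sp_E)$
and $u\in H^1(\Sp_E)$, then $\|D_Y(\chi u)\|\leq C_\chi\|D_Yu\|$. If moreover
the support of $\chi$ does not meet $Y^\perp$, then
$\|D_Y(\chi u)\|\leq C_\chi\|u\|_{H^{1/2}}$.
\end{Lemma}

\begin{pf}
We have $\|D_Yu\|^2\leq\||x_Y|^{-1}u\|^2+\||x_Y|^{-1}\nabla_\omega u\|^2$ and
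$|\nabla_\omega u|\leq|x_Y||\nabla u|$, so the first assertion follows from
Hardy's inequality (applied to $\varrho(r)u(\theta)$ in the case of the
sphere). The restrictions of $\chi$ to the orbits are uniformly Lipschitz in
$\omega$, hence uniformly bounded multipliers of $H^{1/2}(\Sp_Y)$. This gives
the second assertion. Finally
$\|(1-\Delta_{\Sp_Y})^{1/4}u\|\leq\|u\|_{H^{1/2}}$ by interpolation, and in
the third assertion $|x_Y|^{-1}$ is bounded on the orbits which meet the
support of $\chi$.
\end{pf}

We define $\cX$ and (if $n\geq3$) $\cS$ as the completions of $\cQ$ and
$H^1(\Sp_E)$ in the norms
\[
\|U\|_{\cX}^2=\|U\|^2+\sum_{Y\in\cF}\|D_YU\|^2,\qquad
\|u\|_{\cS}^2=\sum_{Y\in\cF\cup\{E\}}\|D_Yu\|^2 .
\]
Since the $D_Y$ are closed, we have continuous dense embeddings
\[
\cQ\subset\cX\subset L^2\subset\cX^*\subset\cQ^*,\qquad
H^1\subset\cS\subset H^{1/2}\subset H^{-1/2}\subset\cS^*\subset H^{-1}.
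\]
By the Riesz theorem every $\varphi\in\cS^*$ can be written as
$\sum_{Y\in\cF\cup\{E\}}D_Yg_Y$ with $\sum\|g_Y\|^2=\|\varphi\|^2_{\cS^*}$,
and similarly for $\cX^*$.

\section{Uniform resolvent estimates}\label{sec:res}

This section is devoted to the following result.

\begin{Proposition}\label{p:res}
For every admissible triple there is $C>0$ such that, for all $\kappa\in\R$,
\begin{equation}\label{O}
\|U\|_{\cX}\leq C\|(\cH-\kappa-i)U\|_{\cX^*}\quad\text{for all }U\in\cQ,
\end{equation}
and, if $n\geq3$,
\begin{equation}\label{S}
\|u\|_{\cS}\leq C\big(\|(L-\kappa)u\|_{\cS^*}+\|u\|_{H^{1/2}}\big)
\quad\text{for all }u\in H^1(\Sp_E).
\end{equation}
\end{Proposition}

Estimate \eqref{O} is stable under the addition of free variables, while
\eqref{S} can be localized. We first show that the two are equivalent.

\begin{Lemma}\label{l:OS}
If $n\geq3$, then \eqref{O} implies \eqref{S}.
\end{Lemma}

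\begin{pf}
Let $\varphi=(L-\kappa)u\in\cS^*$. If $\kappa\leq4$, testing with $u$ gives
$\|u\|_{H^1}\leq C(\|\varphi\|_{H^{-1}}+\|u\|)$, which suffices. Let
$\kappa=\nu^2$ with $\nu>2$. Let $\Pi$ be the spectral projection of $L$ on
$[\nu^2/2,2\nu^2]$ and $A=(L-\nu^2)^{-1}(1-\Pi)$. Since
$|\mu-\nu^2|\geq(\mu+\nu^2)/3$ for $\mu>0$ outside this interval,
\begin{equation}\label{eq:ell}
\|Ag\|_{H^1}+\nu\|Ag\|\leq C\|g\|_{H^{-1}}.
\end{equation}
Write $\varphi=\sum_{Y\in\cF}D_Yg_Y+\varphi_0$ with
$\sum\|g_Y\|+\|\varphi_0\|_{H^{-1/2}}\leq C\|\varphi\|_{\cS^*}$, and put
\[
u_1=u-A\varphi_0=\Pi u+A(\varphi-\varphi_0).
\]
By \eqref{eq:lift},
\[
(\cH-2\nu-2)(\varrho_\nu u_1)=\sum_{Y\in\cF}D_Y(r^{-1}\varrho_\nu g_Y)
+r^{-2}\varrho_\nu\Pi\varphi_0 .
\]
Hence \eqref{O} and \eqref{eq:rho} give
\[
\sum_{Y\in\cF}\|D_Yu_1\|\leq C\Big(\sum_{Y\in\cF}\|g_Y\|
+\nu^{-1/2}\|\Pi\varphi_0\|+\nu^{1/2}\|u_1\|\Big).
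\]
Here $\nu^{-1/2}\|\Pi\varphi_0\|\leq C\|\varphi_0\|_{H^{-1/2}}$ and, by
\eqref{eq:ell}, $\nu^{1/2}\|u_1\|\leq C(\|u\|_{H^{1/2}}+\|\varphi\|_{\cS^*})$.
Finally $\|u-u_1\|_{\cS}\leq C\|\varphi\|_{\cS^*}$, again by \eqref{eq:ell}.
\end{pf}

For the converse we replace the number $-\kappa$ in \eqref{S} by a
dissipative operator. We use the dilation theorem of Sz.-Nagy
\cite[Theorem I.8.1]{NF}: if $e^{-isK}$, $s\geq0$, is a strongly continuous
contraction semigroup on a Hilbert space $\hh$, there are an isometry $J$ of
$\hh$ into a Hilbert space $\widetilde\hh$ and a self-adjoint operator
$\widetilde K$ on $\widetilde\hh$ such that
$e^{-isK}=J^*e^{-is\widetilde K}J$ for $s\geq0$.

\begin{Lemma}\label{l:transfer}
Assume \eqref{S}. Let $-iK$ generate a contraction semigroup on $\hh$, and
suppose that $K+\nu_j^2$ is invertible with
$\nu_j\|(K+\nu_j^2)^{-1}\|\leq M$ for all $j$. Then, for every finite sum
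$F=\sum_jF_j\otimes\psi_j$ with $F_j\in\hh$, the element
$U=(K+L)^{-1}F=\sum_j(K+\nu_j^2)^{-1}F_j\otimes\psi_j$ satisfies
\[
\|U\|_{\hh\otimes\cS}\leq C(1+M)\|F\|_{\hh\otimes\cS^*},
\]
with $C$ independent of $\hh$ and $K$.
\end{Lemma}

\begin{pf}
Let $\varphi=(\kappa+L-iL^{1/2})u$ with $\kappa\in\R$, $u\in H^1(\Sp_E)$. The
imaginary part of $\langle\varphi,u\rangle$ gives
$\|u\|^2_{H^{1/2}}\leq C\|\varphi\|_{\cS^*}\|u\|_{\cS}$. Since
$\|L^{1/2}u\|_{\cS^*}\leq C\|u\|_{H^{1/2}}$, from \eqref{S} and Young's
inequality we get
\begin{equation}\label{eq:damped}
\|u\|_{\cS}\leq C\|(\kappa+L-iL^{1/2})u\|_{\cS^*}\quad\text{for all }\kappa\in\R.
\end{equation}
Let $P=K+L-iL^{1/2}$, acting on finite sums. From
\[
(K+\nu_j^2-i\nu_j)^{-1}=i\int_0^\infty e^{-isK}e^{-is\nu_j^2-s\nu_j}\,ds
\]
it follows that
$P^{-1}=(J^*\otimes1)(\widetilde K+L-iL^{1/2})^{-1}(J\otimes1)$. By the
spectral theorem we may assume that $\widetilde\hh$ is an $L^2$ space and
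that $\widetilde K$ is the multiplication by a real function. Applying
\eqref{eq:damped} pointwise, we obtain
\begin{equation}\label{eq:Pinv}
\|P^{-1}F\|_{\hh\otimes\cS}\leq C\|F\|_{\hh\otimes\cS^*}.
\end{equation}
Now $U=P^{-1}F-i(K+L)^{-1}L^{1/2}P^{-1}F$, so that
\[
\|L^{1/4}U\|_{\hh\otimes L^2}\leq(1+M)\|L^{1/4}P^{-1}F\|_{\hh\otimes L^2}
\leq C(1+M)\|F\|_{\hh\otimes\cS^*}.
\]
It remains to apply \eqref{eq:Pinv} to $U=P^{-1}(F-iL^{1/2}U)$.
\end{pf}

\begin{Lemma}\label{l:SO}
If $n\geq3$, then \eqref{S} implies \eqref{O}.
\end{Lemma}

\begin{pf}
Transformation \eqref{eq:EF} identifies $\cQ$ with
$\{g\in H^1(\cC):e^{-2t}g\in L^2(\cC)\}$, and the form of $\cH-\kappa-i$ with
that of $K+L$, where
\[
K=-\partial_t^2+e^{-4t}-(\kappa+i)e^{-2t}
\]
is the $m$-sectorial operator on $\hh=L^2(\R)$ with form domain
$\{g\in H^1(\R):e^{-2t}g\in L^2(\R)\}$. The numerical range of $K$ lies in
$\{\Im z\leq0\}$, so $-iK$ generates a contraction semigroup. Lemma
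\ref{l:ode}, applied to $r^{1/2}g(-\log r)$, gives
$\nu_j\|g\|\leq C\|(K+\nu_j^2)g\|$ for $g\in C_c^\infty(\R)$, with $C$
depending only on $\nu_1$. By cutting off and mollifying, this extends to the
domain of $K$. By complex conjugation it holds for $K^*$ too. Thus $K$
satisfies the assumptions of Lemma \ref{l:transfer}, uniformly in $\kappa$.

Let $\cX_0$ be the space corresponding to $L^2(\R)\otimes\cS$ under
\eqref{eq:EF}. Its norm is given by
$\|U\|_{\cX_0}^2=\sum_{Y\in\cF\cup\{E\}}\|D_YU\|^2$, and $\cQ\subset\cX_0$
continuously and densely. The operator $R=(\cH-\kappa-i)^{-1}$ is continuous
from $\cQ^*$ to $\cQ$. By Lemma \ref{l:transfer} and density of finite sums,
$R$ is bounded from $\cX_0^*$ to $\cX_0$ uniformly in $\kappa$. Since
$\|RF\|^2=|\Im\langle F,RF\rangle|$, it is uniformly bounded from $\cX_0^*$
to $L^2$, and by duality and complex conjugation from $L^2$ to $\cX_0$. Its
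norm on $L^2$ is at most $1$. As every element of $\cX^*$ is the sum of an
element of $\cX_0^*$ and of one of $L^2$, with control of the norms,
\eqref{O} follows.
\end{pf}

\begin{pfn}{Proposition \ref{p:res}}
If $n\leq2$ then $\cF=\emptyset$, $\cX=L^2$, and \eqref{O} is obvious. Let
$n\geq3$ and assume \eqref{O} in dimension $n-1$.

For $p\in\Sp_E$, let $L_p$, $a_p$, $\cS_p$ refer to the triple
$(E,\cF^{p^\perp},V^{p^\perp})$. The oscillator of this triple is the sum of
the oscillator of $(p^\perp,\cF^{p^\perp},V^{p^\perp})$ and of the harmonic
oscillator on $\R p$, and its space $\cX$ is the tensor product of the
corresponding space on $p^\perp$ with $L^2(\R p)$. Expanding in Hermite
functions of $x\cdot p$, which only shifts $\kappa$, we obtain \eqref{O} for
this triple. By Lemma \ref{l:OS}, \eqref{S} holds for $L_p$ and $\cS_p$.

If $Y\in\cF\setminus\cF^{p^\perp}$ then $p_Y\neq0$. Hence $p$ has a
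neighborhood $O_p$ in $\Sp_E$ on which $|\theta_Y|$ is bounded from below for
all such $Y$. For $\chi\in C_c^\infty(O_p)$, Lemma \ref{l:D} gives
$\|\chi g\|_{\cS}\leq C\|g\|_{\cS_p}$, and by duality
$\|\chi\varphi\|_{\cS_p^*}\leq C\|\varphi\|_{\cS^*}$. We have
\[
(L_p-\kappa)(\chi u)=\chi(L-\kappa)u+(a-a_p)\chi u-2\nabla\chi\cdot\nabla u
-u\,\Delta_{\Sp_E}\chi ,
\]
and the last three terms are bounded in $H^{-1/2}$ by $C\|u\|_{H^{1/2}}$.
Using Lemma \ref{l:D} once more,
\[
\|\chi u\|_{\cS}\leq\|\chi u\|_{\cS_p}+C\|u\|_{H^{1/2}}
\leq C\big(\|(L-\kappa)u\|_{\cS^*}+\|u\|_{H^{1/2}}\big).
\]
Summing over a finite partition of unity we obtain \eqref{S}. Then \eqref{O}
follows from Lemma \ref{l:SO}.
\end{pfn}

\begin{Corollary}\label{c:res}
For every admissible triple and $\delta>0$ there is $C_\delta$ such that:
\begin{itemize}
\item[(i)] if $\kappa\in\R$ and $\dist(\kappa,\sigma(\cH))\geq\delta$, then
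$\|U\|_{\cX}\leq C_\delta\|(\cH-\kappa)U\|_{\cX^*}$ for $U\in\cQ$;
\item[(ii)] if $n\geq3$, $\Re\zeta\geq0$ and $|\zeta-\nu_j|\geq\delta$ for all
$j$, then $\|u\|_{\cS}\leq C_\delta\|(L-\zeta^2)u\|_{\cS^*}$ for
$u\in H^1(\Sp_E)$.
\end{itemize}
\end{Corollary}

\begin{pf}
(i) With $F=(\cH-\kappa)U$ and $R=(\cH-\kappa-i)^{-1}$ we have
$U=RF-i(\cH-\kappa)^{-1}RF$. Hence
$\|U\|\leq(1+\delta^{-1})\|RF\|\leq C_\delta\|F\|_{\cX^*}$, and we conclude by
\eqref{O}.

(ii) By conjugation we may assume $\Im\zeta^2\geq0$. Since
$\nu_j/|\nu_j^2-\zeta^2|\leq1/\delta$, Lemma \ref{l:transfer} applies with
$\hh=\mathbb C$ and $K=-\zeta^2$. Finite sums of eigenfunctions are dense in
$\cS^*$, and the claim follows.
\end{pf}

\section{Gaps in the spectrum of the angular operator}\label{sec:gap}

The next lemma says that a function which is radial in the variables of one
subsystem cannot concentrate near the collisions of a second subsystem
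coupled to the first.

\begin{Lemma}\label{l:nonconc}
Let $Y,Z\subseteq E$ be subspaces of dimension at least $3$ which are not
orthogonal. Put $W=Y+Z$ and $\cK_\e=\{x\in E:|x_Z|<\e|x_W|\}$. There is a
function $\varpi$, with $\varpi(\e)\to0$ as $\e\to0^+$, such that
\[
\int_{\cK_\e}\frac{|G|^2}{|x_Z|^2}\,dx\leq\varpi(\e)\big(\|D_ZG\|^2+\|D_WG\|^2\big)
\]
for every $SO(Y)$-invariant $G\in H^1(E)$.
\end{Lemma}

\begin{pf}
Let $k=\dim Y$. On each orbit $\{r\omega+x':\omega\in\Sp_Y\}$ both $r=|x_Y|$
and $|x_W|$ are constant. Since $|x_W|\leq C(|x_Y|+|x_Z|)$, for small $\e$
\begin{equation}\label{eq:orbit}
r\geq c|x_W|\quad\text{on every orbit which meets }\cK_\e .
\end{equation}
We distinguish two cases according to the rank of the map $\pi:Y\to Z$,
$\pi y=y_Z$, which is not zero.

\smallskip\noindent\emph{Case 1: the rank is at least two.} Fix a
two-dimensional plane in $Y$ orthogonal to $\ker\pi$. On an orbit contained
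in $\Sp_W$, by \eqref{eq:orbit}, the condition $|\theta_Z|<\e$ confines the
projection $y$ of $\omega$ onto this plane to a disc of radius $C\e$. The
image under this projection of the measure of $\Sp_Y$ has density
$c(1-|y|^2)^{(k-4)/2}\leq c(1-|y|^2)^{-1/2}$ in the unit disc, and the
integral of this density over any disc of radius $C\e$ is $O(\e^{3/2})$.
Therefore, for every invariant $\Phi\geq0$ on $\Sp_W$ and every $\e>0$,
\begin{equation}\label{eq:tube}
\int_{\Sp_W\cap\{|\theta_Z|<\e\}}\Phi\,dS\leq C\e^{3/2}\int_{\Sp_W}\Phi\,dS .
\end{equation}
Let $u\in H^1(\Sp_W)$ be invariant, so that $|\nabla u|$ is invariant too,
and let $0<\e\leq1$. Hardy's inequality, applied after a cut-off, gives
\[
\int_{\{|\theta_Z|<\e\}}\frac{|u|^2}{|\theta_Z|^2}\,dS\leq
C\int_{\{|\theta_Z|<2\e\}}\big(|\nabla u|^2+\e^{-2}|u|^2\big)dS .
\]
We apply \eqref{eq:tube} to the right hand side, and also on each of the sets
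$\{2^l\e\leq|\theta_Z|<2^{l+1}\e\}$, $l\geq0$. The result is
\[
\big\||\theta_Z|^{-1}u\big\|^2\leq C\big(\e^{3/2}\|\nabla u\|^2+\e^{-1/2}\|u\|^2\big).
\]
The component $u_l$ of $u$ along the spherical harmonics of degree in
$[2^l-1,2^{l+1}-1)$ is invariant. Choosing $\e=2^{-l}$ we get
$\||\theta_Z|^{-1}u_l\|\leq C2^{l/4}\|u_l\|\leq C2^{-l/4}\|u\|_{H^{1/2}}$.
Hence $u\mapsto|\theta_Z|^{-1}u$ is a compact operator from the invariant
subspace of $H^{1/2}(\Sp_W)$ to $L^2(\Sp_W)$. Its product with the
characteristic function of $\{|\theta_Z|<\e\}$ therefore tends to zero in
norm as $\e\to0^+$. We apply this to the restrictions of $G$ to the orbits of
$SO(W)$ and integrate, obtaining the bound $\varpi(\e)\|D_WG\|^2$.

\smallskip\noindent\emph{Case 2: the rank is one.} Let $\pi Y=\R e$ with
$|e|=1$, and $Z_0=Z\cap e^\perp$. Then $Z_0\perp Y$ and $e_Y\neq0$. Recall
Kato's inequality $\int_{\R^l}|y|^{-1}|\varphi|^2dy\leq
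C\|\varphi\|^2_{H^{1/2}}$, valid for $l\geq2$ (see \cite{Herbst}). Using it
in charts of $\Sp_Z$ around $\pm e$ and integrating over the orbits of
$SO(Z)$, we get
\begin{equation}\label{eq:kato}
\int_E\frac{|G|^2}{|x_Z||x_{Z_0}|}\,dx\leq C\|D_ZG\|^2 .
\end{equation}
Consider an orbit of $SO(Y)$ which meets $\cK_\e$ and on which the constant
$|x_{Z_0}|$ is not zero. The variable $s=\omega\cdot e_Y/|e_Y|\in[-1,1]$ has
density proportional to $\mu(s)=(1-s^2)^{(k-3)/2}$. With $\ell=r|e_Y|$ we can
write
\[
|x_{Z_0}|=\ell b,\qquad|x_Z|^2=\ell^2\big((s-s_0)^2+b^2\big),
\]
where $b>0$ and $s_0\in\R$ depend only on the orbit. Let $I_\e$ be the
closure of the set of values of $s$ at the points of the orbit lying in
$\cK_\e$. By \eqref{eq:orbit}, $|s-s_0|+b\leq C\e$ on $I_\e$. If $s_1$ is a
maximum point of $\mu$ on $I_\e$, then
\[
\int_{I_\e}\frac{\mu(s)\,ds}{(s-s_0)^2+b^2}\leq\frac{C\mu(s_1)}b .
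\]
On the interval of length $\frac12$ which starts at $s_1$ and points towards
$0$ we have $1-s^2\geq\frac34(1-s_1^2)$. Hence
\[
\int_{-1}^1\frac{\mu(s)\,ds}{b\sqrt{(s-s_0)^2+b^2}}\geq
\frac{c\mu(s_1)}b\int_0^{1/2}\frac{dt}{t+C\e}\geq\frac{c\mu(s_1)}b|\log\e| .
\]
Thus on the orbit the integral of $|x_Z|^{-2}$ over $\cK_\e$ is at most
$C/|\log\e|$ times the integral of $|x_Z|^{-1}|x_{Z_0}|^{-1}$. Since $G$ is
constant on orbits, the conclusion follows from \eqref{eq:kato}.
\end{pf}

\begin{pfn}{Theorem \ref{t:gap}}
For an admissible triple let $\Theta(E,V)$ be the closure of
$\sigma(\cH)+\Z$. By \eqref{eq:specH} it suffices to prove that $\Theta(E,V)$
is countable; then \eqref{eq:gap} holds for any $\tau_0$ with
$2\tau_0\notin\Theta(\R^N,V)\cup\Z$.

We use induction on $n=\dim E$. If $n\leq2$ then $\Theta(E,V)=\Z$. Let
$n\geq3$. Enlarging $\cF$, we may assume that it contains $E$ and is closed
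under sums of subspaces. Put
\[
\Theta'=\Z\cup\bigcup_{Y\in\cF,\,Y\neq E}
\big(\Theta(Y,V^Y)+\Theta(Y^\perp,V^{Y^\perp})\big).
\]
This set is countable by Lemma \ref{l:sub} and the induction hypothesis. It
is closed, because a sum of compact subsets of $\R/\Z$ is compact. We claim
that
\begin{equation}\label{eq:HVZ}
\dist(2\nu_j,\Theta')\to0\quad\text{as }j\to\infty .
\end{equation}
This gives $\Theta(E,V)\subseteq\Theta'\cup(\{2\nu_j\}_j+\Z)$ and completes
the induction.

Suppose that \eqref{eq:HVZ} fails. Then $\kappa_j=2\nu_j+2$ satisfies
$\dist(\kappa_j,\Theta')\geq\delta>0$ along a subsequence, to which we
restrict $j$ from now on. Let $\Psi_j=\nu_j^{-1/2}\varrho_{\nu_j}\psi_j$. By
\eqref{eq:rho}, \eqref{eq:lift} and \eqref{O},
\[
\cH\Psi_j=\kappa_j\Psi_j,\qquad\|\Psi_j\|=1,\qquad\|\Psi_j\|_{\cX}\leq C .
\]
We shall prove that
\begin{equation}\label{eq:claim}
\big\||x_Y|^{-1}\Psi_j\big\|\to0\quad\text{for every }Y\in\cF .
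\end{equation}
Then $(-\Delta+|x|^2-\kappa_j)\Psi_j=V\Psi_j\to0$ in $\cX^*$. Since
$\dist(\kappa_j,\Z)\geq\delta$, Corollary \ref{c:res}(i) for $(E,\cF,0)$
gives $\|\Psi_j\|\to0$, a contradiction.

We prove \eqref{eq:claim} by descending induction on $\dim Y$. For $Y=E$ the
norm in question is $\nu_j^{-1/2}$. Let $Y\in\cF$, $Y\neq E$, and assume
\eqref{eq:claim} for all members of $\cF$ of larger dimension.

\smallskip\noindent\emph{Step 1: reduction to one angular mode.} Let $a^Y$,
$L^Y$, $\cS^Y$ refer to the triple $(Y,\cF^Y,V^Y)$. For a normalized real
eigenfunction $\phi$ of $L^Y$, let $P_\phi$ be the orthogonal projection onto
$\phi$ in the variable $\omega=x_Y/|x_Y|$. The resolvent of $L^Y$ is compact,
and
\[
\big\||x_Y|^{-1}(L^Y)^{1/4}\Psi_j\big\|\leq C\|D_Y\Psi_j\|\leq C .
\]
So it is enough to show that $\||x_Y|^{-1}P_\phi\Psi_j\|\to0$ for each fixed
$\phi$.

The operator $\cH_Y=-\Delta+|x|^2-V^Y-V^{Y^\perp}$ is the sum of an
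oscillator on $Y$ and of one on $Y^\perp$. Hence it commutes with $P_\phi$,
and its spectrum lies in $\Theta'$. Define
\[
U_j=(\cH_Y-\kappa_j)^{-1}\big(|x_Y|^{-2}P_\phi\Psi_j\big)\in\cQ .
\]
The datum is bounded in $\cX^*$, so $\|U_j\|_{\cX}\leq C$ by Corollary
\ref{c:res}(i) for $(E,\cF,V^Y+V^{Y^\perp})$. Moreover
$U_j=\phi(\omega)G_j$ and $P_\phi\Psi_j=\phi(\omega)g_j$, where $G_j$ and
$g_j$ are $SO(Y)$-invariant. Testing the equation of $U_j$ with $\Psi_j$ and
using $\cH\Psi_j=\kappa_j\Psi_j$, we find
\begin{equation}\label{eq:pair}
\big\||x_Y|^{-1}P_\phi\Psi_j\big\|^2=
\sum_{\substack{Z\in\cF\\ Z\not\subseteq Y,\ Z\not\subseteq Y^\perp}}
\int_EV_Z\,U_j\Psi_j\,dx .
\end{equation}

\smallskip\noindent\emph{Step 2: replacing $\phi$ by a bounded function.} We
claim that
\begin{equation}\label{eq:xi}
\|\xi(\omega)G_j\|_{\cX}\leq C\|(1-\Delta_{\Sp_Y})\xi\|_{(\cS^Y)^*}
\quad\text{for all }\xi\in H^1(\Sp_Y),
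\end{equation}
with $C$ independent of $\xi$ and $j$. Let $\mu$ be such that
$(-\Delta_{\Sp_Y}-a^Y)\phi=\mu\phi$, and let
$\cH'=-\Delta+|x|^2-V^{Y^\perp}$. Since $U_j\in\cQ$ and
$|x_Y|^{-1}G_j\in L^2$, we have $\xi G_j\in\cQ$. Separating the variable
$\omega$ in the equation of $U_j$, we obtain
\[
(\cH'-\kappa_j)(\xi G_j)=|x_Y|^{-2}g_j\,\xi+
|x_Y|^{-2}G_j\,(-\Delta_{\Sp_Y}-\mu)\xi .
\]
The norm in $\cX^*$ of the first term on the right is at most
$\|\xi\|\,\||x_Y|^{-1}P_\phi\Psi_j\|$. For $\Phi\in\cQ$, the integral over
the orbits of $|x_Y|^{-2}\|\Phi\|^2_{\cS^Y}$ equals
$\sum_{Z\in\cF^Y}\|D_Z\Phi\|^2\leq\|\Phi\|_{\cX}^2$. Hence the norm in
$\cX^*$ of the second term is at most
$\|(\Delta_{\Sp_Y}+\mu)\xi\|_{(\cS^Y)^*}\||x_Y|^{-1}U_j\|$. Also
$\|\xi G_j\|=\|\xi\|\|U_j\|$ and
$\|\xi\|\leq C\|(1-\Delta_{\Sp_Y})\xi\|_{(\cS^Y)^*}$. Thus \eqref{eq:xi}
follows from \eqref{O} for $(E,\cF,V^{Y^\perp})$.

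The choice $\xi=1$ gives $\|G_j\|_{\cX}\leq C$. Next,
$(1-\Delta_{\Sp_Y})\phi=(1+\mu+a^Y)\phi$ belongs to $(\cS^Y)^*$, in which
smooth functions are dense. By \eqref{eq:xi}, for every $\e'>0$ there is
$\xi\in C^\infty(\Sp_Y)$ with $\|U_j-\xi G_j\|_{\cX}\leq\e'$ for all $j$.

\smallskip\noindent\emph{Step 3: conclusion.} Let $Z$ be one of the subspaces
in \eqref{eq:pair}, and let $W$ and $\cK_\e$ be as in Lemma \ref{l:nonconc}.
Then $W\in\cF$ and $\dim W>\dim Y$, so $\||x_W|^{-1}\Psi_j\|\to0$. Splitting
the integral into the parts outside and inside $\cK_\e$, and applying Lemma
\ref{l:nonconc} to $G_j$, we get
\begin{align*}
\int_E|V_ZU_j\Psi_j|\,dx&\leq\frac C\e\big\||x_W|^{-1}\Psi_j\big\|
+C\big\||x_Z|^{-1}U_j\big\|_{L^2(\cK_\e)}\\
&\leq\frac C\e\big\||x_W|^{-1}\Psi_j\big\|
+C\|\xi\|_{L^\infty}\sqrt{\varpi(\e)}+C\e' .
\end{align*}
We let first $j\to\infty$, then $\e\to0$, and finally $\e'\to0$. The right
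hand side of \eqref{eq:pair} thus tends to zero, and \eqref{eq:claim} is
proved.
\end{pfn}

\section{A Carleman type estimate}\label{sec:carl}

From now on $E=\R^N$. We write $w(\theta)=1/d(\theta)\geq1$ for
$\theta\in\SN$, $p=\frac{2N}{N+2}$, and
\[
\cP_\tau=e^{\tau t}(-\partial_t^2+L)e^{-\tau t}=-(\partial_t-\tau)^2+L .
\]
We shall use Sogge's estimate \cite{Sogge}: a spherical harmonic $y$ on $\SN$
of degree $l$ satisfies
\begin{equation}\label{eq:sogge}
\|y\|_{L^{2^*}(\SN)}\leq C(1+l)^{\frac12-\frac1N}\|y\| .
\end{equation}
The idea of deriving Carleman estimates from such bounds is due to Jerison
\cite{Jerison}.

\begin{Proposition}\label{p:carl}
Let $\tau\geq1$ satisfy $\dist(\tau,\{\nu_j\}_j\cup\frac12\Z)\geq\delta>0$. If
$g\in H^1(\cC)$ and $\cP_\tau g=F_1+F_2$, then
\begin{equation}\label{eq:carl}
\|wg\|_{L^2(\cC)}+\|g\|_{L^{2^*}(\cC)}\leq
C_\delta\big(\|w^{-1}F_1\|_{L^2(\cC)}+\|F_2\|_{L^p(\cC)}\big),
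\end{equation}
with $C_\delta$ independent of $\tau$.
\end{Proposition}

\begin{pf}
Constants may depend on $\delta$. The Fourier transform in $t$ turns
$\cP_\tau$ into $L-(\tau-i\xi)^2$. Since $\|wu\|\leq\|u\|_{\cS}$, and hence
$\|\varphi\|_{\cS^*}\leq\|w^{-1}\varphi\|$, Corollary \ref{c:res}(ii) and
Plancherel's theorem give
\begin{equation}\label{eq:carl2}
\|wg\|\leq C\|w^{-1}\cP_\tau g\| .
\end{equation}

We next prove \eqref{eq:carl} for the operator $\cP_\tau^0$ which corresponds
to $V=0$, the family $\cF$ being unchanged. On spherical harmonics of degree
$l$ its symbol is $(\lambda+i\xi-\tau)(\lambda-i\xi+\tau)$, where
$\lambda=l+\frac{N-2}2\in\frac12\Z$. Thus it is an isomorphism of $H^1(\cC)$
onto $H^{-1}(\cC)$; we call $R_0$ its inverse. Let $m_0$ be the least integer
with $2^{m_0}\geq2\tau$. Let $Q_0$, $Q_m$ ($1\leq m\leq m_0$) and $Q_\infty$
be the orthogonal projections of $L^2(\cC)$ onto the frequencies
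$(\xi,\lambda)$ for which $|\lambda+i\xi-\tau|$ belongs to $[0,1]$,
$(2^{m-1},2^m]$ and $(2^{m_0},\infty)$ respectively.

On the range of $Q_\infty$ the modulus of the symbol is at least
$c(\lambda^2+\xi^2)$. So $R_0Q_\infty$ is bounded from $H^{-1}(\cC)$ to
$H^1(\cC)$ uniformly in $\tau$, and it satisfies the required bounds by the
Hardy and Sobolev inequalities.

For $0\leq m\leq m_0$ the range of $Q_m$ involves at most $C2^m$ values of
$\lambda$, all at most $5\tau$, and only frequencies $|\xi|\leq2^m$. By
\eqref{S} with $V=0$ and $\kappa=\lambda^2$, spherical harmonics satisfy
$\|wy\|\leq C\lambda^{1/2}\|y\|$. We combine this bound, or \eqref{eq:sogge},
with the Cauchy--Schwarz inequality in $\lambda$. In the second case we also
use Bernstein's inequality
$\|Q_mg\|_{L^{2^*}(\R;L^2(\SN))}\leq C2^{m/N}\|g\|$. This gives
\[
\|wQ_mg\|\leq C(2^m\tau)^{1/2}\|g\|,\qquad
\|Q_mg\|_{L^{2^*}}\leq C(2^m\tau)^{1/2}(2^m/\tau)^{1/N}\|g\| .
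\]
Furthermore $\|R_0Q_mg\|\leq C(2^m\tau)^{-1}\|g\|$. By these estimates and
their duals, the norm of $R_0Q_m=Q_mR_0Q_m$ is at most $C(2^m/\tau)^{1/N}$
from $L^p$ to $L^{2^*}$, from $L^p$ to $w^{-1}L^2$, and from $wL^2$ to
$L^{2^*}$. The sum of these numbers over $m\leq m_0$ is bounded independently
of $\tau$. The remaining bound, from $wL^2$ to $w^{-1}L^2$, is
\eqref{eq:carl2}. This proves \eqref{eq:carl} for $V=0$.

In the general case let $g_2=R_0F_2$, so that $\|wg_2\|\leq C\|F_2\|_{L^p}$.
We have $\cP_\tau(g-g_2)=F_1+ag_2$ and $|a|\leq Cw^2$. Hence \eqref{eq:carl2}
gives the bound for $\|wg\|$. The bound for $\|g\|_{L^{2^*}}$ then follows
from $\cP_\tau^0g=(F_1+ag)+F_2$ and the case $V=0$.
\end{pf}

Let now $u$ be a weak solution to \eqref{eq:u} under \eqref{H} and \eqref{F}.
Put $h_3=f(\cdot,u)/u$ where $u\neq0$, and $h_3=0$ elsewhere. Then
$|h_3|\leq C_f(1+|u|^{2^*-2})\in L^{N/2}_{\rm loc}(\Omega)$. Whenever
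$\overline{B_{e^{-T}}}\subset\Omega$, the Emden--Fowler transform $v$ of $u$
belongs to $H^1(\cC_T)$ and solves
\begin{equation}\label{eq:v}
-\partial_t^2v+Lv=qv,\qquad q=q_1+q_2,\quad q_1=r^2h_1,\quad q_2=r^2(h_2+h_3).
\end{equation}
Note that $w^{-2}q_1=d^2h_1$ and $|q_2|^{N/2}\,dt\,dS=|h_2+h_3|^{N/2}\,dx$.

\medskip
\begin{pfn}{Theorem \ref{t:sucp}}
Fix $T$ so large that $|q_1|\leq\e_0w^2$ in $\cC_T$ and
$\|q_2\|_{L^{N/2}(\cC_T)}\leq\e_0$. If $\e_0$ is small, testing \eqref{eq:v}
with $\chi^2(t)v$ for a cut-off $\chi$, and using the Hardy and Sobolev
inequalities, we get
\[
\|v\|_{H^1((m,m+1)\times\SN)}\leq C\|v\|_{L^2((m-1,m+2)\times\SN)}
\quad\text{for }m\geq T+1 .
\]
As $u$ vanishes to infinite order, $e^{\tau t}v\in H^1(\cC_T)$ for every
$\tau$. Let now $\chi$ be smooth, with $\chi=0$ for $t\leq T$ and $\chi=1$ for
$t\geq T+1$. The function $g=e^{\tau t}\chi v\in H^1(\cC)$ satisfies
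\[
\cP_\tau g=q_1g+q_2g-e^{\tau t}(2\chi'\partial_tv+\chi''v).
\]
We take $\tau\in\tau_0+\Z$, $\tau\geq1$, with $\tau_0$ and $\delta$ as in
Theorem \ref{t:gap}, and apply \eqref{eq:carl}. We have
$\|w^{-1}q_1g\|\leq\e_0\|wg\|$ and $\|q_2g\|_{L^p}\leq\e_0\|g\|_{L^{2^*}}$.
If $C_\delta\e_0\leq\frac12$ these terms are absorbed, and
\[
\|e^{\tau t}v\|_{L^2(\cC_{T+1})}\leq Ce^{\tau(T+1)}\|v\|_{H^1(\cC_T)} .
\]
Letting $\tau\to\infty$ we see that $u=0$ near the origin. The open set
$\Omega\setminus\widetilde\Sigma$ is connected, because $\widetilde\Sigma$
has codimension at least $3$. There $u\in W^{2,p}_{\rm loc}$, and $u$ solves
a linear Schr\"odinger equation with a potential in $L^{N/2}_{\rm loc}$. By
the theorem of Jerison and Kenig \cite{JK}, such a function vanishes
identically if it vanishes on an open subset.
\end{pfn}

\section{The blow-up argument}\label{sec:blow}

In this section $u\not\equiv0$ is as in Theorem \ref{t:main}, $\eta_m\to0$,
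and $v$ and $q$ are as in \eqref{eq:v}. We use on $H^1(\cC_T)$ the equivalent
norm
\[
[g]_T^2=\int_T^\infty\big(\|\partial_tg\|^2+\|L^{1/2}g\|^2\big)dt,
\]
and put $M(T)=[v]_T$. By Theorem \ref{t:sucp}, $M(T)>0$. Let
$\widetilde\eta_m=\eta_m+\|h_3\|_{L^{N/2}(A_m)}$, which tends to zero. On
$\mathcal A_m=(m,m+1)\times\SN$, for large $m$, the Hardy and Sobolev
inequalities give
\begin{equation}\label{eq:form}
\int_{\mathcal A_m}|q||g_1||g_2|\,dt\,dS\leq C\widetilde\eta_m
\|g_1\|_{H^1(\mathcal A_m)}\|g_2\|_{H^1(\mathcal A_m)} .
\end{equation}

The following lemma replaces the monotonicity formula. The underlying
principle, that a doubling index cannot cross a non-characteristic value in
the wrong direction, is known: see \cite{Li}, where it is traced to
\cite{LS}.

\begin{Lemma}\label{l:blow}
There is $k_0\geq1$ with the following property. Let $\nu=\nu_{k_0}$, let
$\Pi$ be the orthogonal projection onto $\ker(L-\nu^2)$, and
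$\varphi(t)=\Pi v(t)$. Then $M(m+1)/M(m)\to e^{-\nu}$ and, as $T\to\infty$,
\begin{equation}\label{eq:blow}
\big[v(T+\cdot)-e^{-\nu t}\varphi(T)\big]_0=o(M(T)),\qquad
M(T)^2=(\nu+o(1))\|\varphi(T)\|^2 .
\end{equation}
\end{Lemma}

\begin{pf}
Let $v_m=v(m+\cdot)/M(m)$ and $s_m=M(m+1)^2/M(m)^2\in(0,1]$. Write
$v_m=z_m+e_m$, where $e_m$ is the projection of $v_m$ onto $H_0^1(\cC_0)$ for
the scalar product of $[\cdot]_0$. Testing \eqref{eq:v} with $e_m$ and using
\eqref{eq:form}, we get
$[e_m]_0\leq C\sup_{l\geq m}\widetilde\eta_l\to0$. The function
$z_m\in H^1(\cC_0)$ solves $-\partial_t^2z_m+Lz_m=0$. Hence
\[
z_m=\sum_jc_{m,j}e^{-\nu_jt}\psi_j,\qquad[z_m]_T^2=\sum_jp_{m,j}\,y_j^{\,T},
\]
where $p_{m,j}=\nu_j|c_{m,j}|^2$ and $y_j=e^{-2\nu_j}$. Taking $T=0,1,2$ we
find
\[
\sum_jp_{m,j}=1+o(1),\quad\sum_jp_{m,j}y_j=s_m+o(1),\quad
\sum_jp_{m,j}y_j^2=s_ms_{m+1}+o(1),
\]
and therefore
\begin{equation}\label{eq:var}
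\sum_jp_{m,j}(y_j-s_m)^2=s_m(s_{m+1}-s_m)+o(1).
\end{equation}

The set $\mathcal Y=\{y_j\}_j\cup\{0\}$ is compact and countable. Let
$s\in(0,1)\setminus\mathcal Y$ and $2b=\dist(s,\mathcal Y)$. For large $m$,
\eqref{eq:var} shows that $s_{m+1}\geq s_m$ if $s\leq s_m\leq s+b$, and that
$s_{m+1}\geq s_m-b>s$ if $s_m>s+b$. So $s_m\geq s$ implies $s_{m+1}\geq s$,
and $s$ cannot lie strictly between $\liminf s_m$ and $\limsup s_m$. Since
such numbers $s$ are dense, $s_m$ has a limit $s_\infty$.

If $s_\infty=0$, then $M(m)=O(e^{-\tau m})$ for every $\tau$ and $u$ vanishes
to infinite order, against Theorem \ref{t:sucp}. Hence $s_\infty>0$. By
\eqref{eq:var}, $\sum_jp_{m,j}(y_j-s_\infty)^2\to0$. Thus
$s_\infty=y_{k_0}$ for some $k_0$ and, this point being isolated in
$\mathcal Y$, the sum of the $p_{m,j}$ with $y_j\neq y_{k_0}$ tends to zero.

In other words, for integer $T\to\infty$ the distance of $v(T+\cdot)$ from
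the space $\{e^{-\nu t}\psi:\psi\in\ker(L-\nu^2)\}$ is $o(M(T))$. This space
is invariant under translations in $t$, and $M(T)\geq M(m+1)\geq cM(m)$ for
$m\leq T\leq m+1$. So the same is true for real $T$. If
$[v(T+\cdot)-e^{-\nu t}\psi_T]_0=o(M(T))$, the trace inequality gives
$\|\varphi(T)-\psi_T\|=o(M(T))$. Since
$[e^{-\nu t}\psi]_0^2=\nu\|\psi\|^2$ on $\ker(L-\nu^2)$, \eqref{eq:blow}
follows.
\end{pf}

\begin{pfn}{Theorem \ref{t:main}}
Let $\nu$ and $\varphi$ be as in Lemma \ref{l:blow}, and
$\gamma=\nu-\frac{N-2}2$.

(i) By \eqref{eq:blow} and the trace inequality,
$\|v(T)\|=(1+o(1))\|\varphi(T)\|>0$ for large $T$. In particular $H(r)>0$ for
small $r$. From \eqref{eq:energy}, \eqref{eq:form} and \eqref{eq:blow},
\[
\mathcal N(e^{-T})=\frac{M(T)^2-\int_{\cC_T}q|v|^2\,dt\,dS}{\|v(T)\|^2}
-\frac{N-2}2\longrightarrow\gamma .
\]
For $\lambda=e^{-T}$ the transform of $u(\lambda x)/\sqrt{H(\lambda)}$ is
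$v(T+\cdot)/\|v(T)\|$, which differs from
$e^{-\nu t}\varphi(T)/\|\varphi(T)\|$ by $o(1)$ in $H^1(\cC_0)$. The last
assertion of (i) follows, as $\ker(L-\nu^2)$ has finite dimension.

(ii) By \eqref{F} and the Sobolev inequality,
$\|h_3\|_{L^{N/2}(A_m)}\leq C(e^{-2m}+M(m)^{2^*-2})$, and $M(m)$ decays
exponentially by Lemma \ref{l:blow}. Hence $\sum_m\widetilde\eta_m<\infty$.

Projecting \eqref{eq:v} we get $-\varphi''+\nu^2\varphi=\zeta$, where
\[
\zeta(t)=\sum_{i\in I}\Big(\int_{\SN}q(t,\theta)v(t,\theta)\psi_i(\theta)\,dS\Big)\psi_i,
\qquad\int_m^{m+1}\|\zeta\|\,dt\leq C\widetilde\eta_mM(m)
\]
by \eqref{eq:form}. Since $\varphi$ and $\varphi'$ are square integrable at
infinity,
\begin{equation}\label{eq:first}
\varphi'(t)+\nu\varphi(t)=\int_t^\infty e^{-\nu(s-t)}\zeta(s)\,ds .
\end{equation}
The sequence $b_m=\sum_{l\geq m}e^{-\nu(l-m)}\widetilde\eta_l$ is summable.
For large $m$ and $m\leq t\leq m+1$, the norm of the right hand side of
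\eqref{eq:first} is at most $Cb_mM(m)\leq Cb_m\|\varphi(t)\|$, by Lemma
\ref{l:blow}. Therefore $z(t)=e^{\nu t}\varphi(t)$ does not vanish for large
$t$, and $\|z'\|/\|z\|$ is integrable at infinity. It follows that
$\log\|z\|$ has a finite limit, that $z'$ is integrable, and that
\[
z(t)\to\sum_{i\in I}\beta_i\psi_i\neq0\quad\text{as }t\to\infty .
\]
In particular $M(T)=O(e^{-\nu T})$, and \eqref{eq:blow} gives
$e^{\nu T}v(T+\cdot)\to e^{-\nu t}\sum_{i\in I}\beta_i\psi_i$ in
$H^1(\cC_0)$. This is \eqref{eq:conv}.

Finally, let $\overline{B_R}\subset\Omega$ and $R=e^{-T}$. Identity
\eqref{eq:first} holds for all $t\geq T$, and $e^{\nu t}qv\psi_i$ is
integrable on $\cC_T$ by \eqref{eq:form}. Multiplying \eqref{eq:first} by
$e^{\nu t}$ and integrating, we obtain
\[
\sum_{i\in I}\beta_i\psi_i=e^{\nu T}\varphi(T)+\frac1{2\nu}\int_T^\infty
\big(e^{\nu t}-e^{2\nu T-\nu t}\big)\zeta(t)\,dt .
\]
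Since $2\nu=2\gamma+N-2$, the change of variable $s=e^{-t}$ gives
\eqref{eq:beta}.
\end{pfn}

\section{Optimality of the assumptions}\label{sec:sharp}

\begin{pfn}{Proposition \ref{p:sharp}}
(i) Fix $0\leq\chi\in C_c^\infty(0,1)$, $\chi\not\equiv0$, and an index $j$.
Put
\[
b(t)=c\sum_{m\geq0}\omega_m\chi(t-m),\qquad
v(t,\theta)=\exp\Big(-\nu_jt+\int_0^tb(s)\,ds\Big)\psi_j(\theta).
\]
As $b(t)\to0$, we have $v\in H^1(\cC_0)$. Moreover $-\partial_t^2v+Lv=qv$
with $q=2\nu_jb-b^2-b'$. For small $c>0$ the potential
$h(x)=|x|^{-2}q(-\log|x|)$ has the required bound, and the function $u$ with
transform $v$ is a weak solution. Since $\int_0^\infty b=\infty$ and $b\to0$,
the quantity $e^{\nu T}\|v(T)\|$ tends to $+\infty$ if $\nu\geq\nu_j$ and to
$0$ if $\nu<\nu_j$. So the norm of $\lambda^{-\gamma}u(\lambda\,\cdot)$ in
$L^2(\partial B_1)$ tends to $+\infty$ if $\gamma+\frac{N-2}2\geq\nu_j$, while
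$\lambda^{-\gamma}u(\lambda\,\cdot)\to0$ in $H^1(B_1)$ otherwise.

(ii) Choose $Y\in\cF$ with $k=\dim Y<N$, and a unit vector $e\perp Y$. Put
$y=|x_Y|$, $s=x\cdot e$ and $\zeta=y+is$. Let $\chi$ be smooth and positive
on $(0,\infty)$, with $\chi(\sigma)=\sigma^k$ for $\sigma\leq1$ and
$\chi(\sigma)=1$ for $\sigma\geq2$. For $y>0$ define
\[
u=y^{-\frac{k-1}2}XG,\qquad X=\chi\big(y|\zeta|^{-3/2}\big),\qquad
G=\exp(-\zeta^{-1/2}).
\]
Then
\[
\Delta u=y^{-\frac{k-1}2}\Big(\partial_y^2+\partial_s^2-
\frac{(k-1)(k-3)}{4y^2}\Big)(XG).
\]
In the variables $(y,s)$ the function $G$ is harmonic, and
$|\nabla^lX|\leq Cy^{-l}X$ for $l=1,2$. We also have
$|\nabla G|\leq C|\zeta|^{-3/2}|G|$, which is at most $Cy^{-1}|G|$ where
$\nabla X\neq0$. Hence $|\Delta u|\leq Cy^{-2}|u|$. Furthermore
\[
|u|\leq Cy^{\frac{k+1}2}|\zeta|^{-\frac{3k}2}\exp\big(-|2\zeta|^{-1/2}\big),
\qquad|\nabla u|\leq C\big(y^{-1}+|\zeta|^{-3/2}\big)|u| .
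\]
Thus $u$, $\nabla u$ and $\Delta u$ are bounded in $B_1\setminus Y^\perp$,
and $u$ vanishes to infinite order at $0$ because $|\zeta|\leq|x|$. Since
$Y^\perp$ has zero capacity, $u$ is a weak solution in $B_1$ with
$h=-V-\Delta u/u$, and $d^2h$ is bounded.
\end{pfn}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{Theorem}{0}

We prove the radial estimate used in Lemma \ref{l:SO}. The argument is a
weighted energy identity of a classical kind; see for instance \cite{CD} for
related estimates on the half line. Norms are those of $L^2(0,\infty)$.

\begin{Lemma}\label{l:ode}
Let $\nu_*>0$. There is $C=C(\nu_*)$ such that, for all $\nu\geq\nu_*$,
$\kappa\in\R$ and $u\in C_c^\infty(0,\infty)$,
\[
\nu\|u/r\|\leq C\|rF\|,\quad\text{where }
F=-u''+\Big(\frac{\nu^2-\frac14}{r^2}+r^2-\kappa-i\Big)u .
\]
\end{Lemma}

\begin{pf}
Let $A=\|rF\|\|u/r\|$, $\alpha=\nu^2-\frac14$ and $\eta=\min\{1,\nu_*^2\}$.
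The imaginary and real parts of $\int F\bar u$, together with Hardy's
inequality $\|u'\|^2\geq\frac14\|u/r\|^2$, give
\begin{equation}\label{eq:A1}
\|u\|^2\leq A,\qquad
\eta\|u'\|^2+\tfrac34\nu^2\|u/r\|^2+\|ru\|^2\leq(1+\max\{\kappa,0\})A .
\end{equation}
This proves the lemma for $\kappa\leq1$.

Let $\kappa>1$, define $\rho>0$ by $\kappa\rho^2=\nu^2+\frac1{4\nu^2}$, and put
\[
b=\frac{\rho r}{r+\rho},\qquad y=\frac\rho r,\qquad z=\frac u{r+\rho},\qquad
D=\int_0^\infty b'|u'|^2\,dr .
\]
The function $\mathcal E=|u'|^2+(\kappa-r^2-\alpha r^{-2})|u|^2$ satisfies
\[
\mathcal E'=(2\alpha r^{-3}-2r)|u|^2-2\Re\big((F+iu)\bar u'\big).
\]
Hence the identity $\int_0^\infty(b\mathcal E)'\,dr=0$ reads
\begin{multline}\label{eq:A2}
D+\int_0^\infty\big(\kappa\rho^2+\alpha(y^2+2y)\big)|z|^2\,dr\\
=\int_0^\infty(br^2)'|u|^2\,dr+2\Re\int_0^\infty b(F+iu)\bar u'\,dr .
\end{multline}
We have $(br^2)'\leq3\rho r$, $b\leq\rho$, $b=r\sqrt{b'}$ and
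$\rho\sqrt\kappa\leq C\nu$. By \eqref{eq:A1}, the right hand side of
\eqref{eq:A2} is at most
\[
3\rho\|u\|\big(\|ru\|+\|u'\|\big)+2\|rF\|\sqrt D\leq C\nu A+2\|rF\|\sqrt D .
\]
On the other hand, an integration by parts and Hardy's inequality give
\[
D=\rho^2\int_0^\infty\Big(|z'|^2+\frac{2|z|^2}{(r+\rho)^2}\Big)dr
\geq\frac14\int_0^\infty y^2|z|^2\,dr .
\]
Using $\eta\leq\nu^2$, $\frac y2\leq\frac{\nu^2y^2}4+\frac1{4\nu^2}$ and
$(1+y)z=u/r$, we see that the left hand side of \eqref{eq:A2} is at least
\[
\eta D+\int_0^\infty\Big(\kappa\rho^2+\tfrac34\nu^2y^2+
\big(2\nu^2-\tfrac12\big)y\Big)|z|^2\,dr\geq\eta D+\frac{\nu^2}2\|u/r\|^2 .
\]
Therefore $\frac12\nu^2\|u/r\|^2\leq C\nu\|rF\|\|u/r\|+\eta^{-1}\|rF\|^2$,
which gives the claim.
\end{pf}

\end{document}
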